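\documentclass[onecolumn,reqno]{amsart}
\usepackage{times,amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title[]{On polarization and covering for spherical codes with few points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the max-min polarization problem for $2n$ points on $\Sp$, in every dimension $n\ge2$, for the Riesz potentials with $s>-2$, the logarithmic potential, and the Gauss potentials. The cross-polytope is the unique optimal code. Among spherical $1$-designs it is optimal for all absolutely monotone potentials. We show by an example that this last statement fails among all codes, so that for $n\ge3$ no code of $2n$ points is universally optimal for max-min polarization. Our method also shows that if $n+k$ caps of angular radius $\rho$ cover $\Sp$, then $\cos\rho\le\sqrt k/n$. This gives the optimal constant in a theorem of Tikhomirov and proves the covering conjecture of B\"or\"oczky and Wintsche, with uniqueness, whenever $k$ divides $n$.
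\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge 2$ and let $C=\{u_1,\dots,u_N\}$ be a {\em spherical code}, that is, a finite collection of points of the unit sphere $\Sp\subset\R^n$. Repeated points are allowed. For a potential $h:[-1,1]\to(-\infty,+\infty]$ we put
\[
U_h(x,C):=\sum_{i=1}^N h(x\cdot u_i),\qquad \Q_h(C):=\min_{x\in\Sp}U_h(x,C),\qquad \Q^{(h)}(N):=\sup_{|C|=N}\Q_h(C).
\]
The {\em max-min polarization problem} asks for $\Q^{(h)}(N)$ and for the codes attaining it; see \cite[Chapter 14]{BHS}. The principal examples are the Gauss potentials $e^{\sigma t}$, $\sigma>0$, and the Riesz and logarithmic potentials
\[
h_s(t):=\operatorname{sgn}(s)\,(2-2t)^{-s/2}\quad (s>-2,\ s\ne0),\qquad h_0(t):=-\tfrac12\log(2-2t).
\]
Letting $s\to\infty$ leads to the {\em covering problem}, which concerns
\[
s_C:=\min_{x\in\Sp}\max_i\, x\cdot u_i,\qquad s_N:=\max_{|C|=N}s_C .
\]
Thus $s_C$ is the cosine of the angular covering radius of $C$.

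Exact solutions of the polarization problem are rare. On the circle, equally spaced points are optimal for a large class of potentials \cite{HKS}. For $n\ge 3$ the solution is known when $N\le n$, and when $N=n+1$, where the regular simplex is optimal \cite{Bo1}. The natural next candidate is the cross-polytope $C_{2n}=\{\pm e_1,\dots,\pm e_n\}$. Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite[Propositions 6.6 and 6.7]{BDHSS} proved its optimality within two restricted classes. The first is the class of spherical $2$-designs, under the assumption that $s_{2n}=1/\sqrt n$. The second consists of the codes lying in a slab $|x\cdot u|\le1/\sqrt n$, $x\in\Sp$. Borodachov \cite{Bo2} then showed that the second class contains all antipodal codes of $2n$ points. To our knowledge, optimality among all codes has remained open for Riesz and Gauss potentials, even for the octahedron.

For covering, B\"or\"oczky and Wintsche \cite[Conjecture 1.3]{BW} conjectured that for $N=n+k$, $1\le k\le n$, an optimal code is formed by $k$ mutually orthogonal regular simplices of dimensions $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. This is known for $k\le2$ and in some low-dimensional cases (see \cite{BW,DLMZ} and \cite[Chapter 6]{Bor}). Tikhomirov \cite{Ti} proved that $s_{n+k}\le K\sqrt k/n$ for $k\le n$, with an absolute constant $K$. Very recently Ivanov \cite{Iv} settled the case $k=n$, including uniqueness, by averaging over the vertices of the polar polytope with Gaussian weights. His argument gives
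\begin{equation}\label{Ivanov}
s_N^{-2}\ge n+\frac\pi4(2n-N),\qquad n<N\le 2n,
\end{equation}
and it makes the result of \cite{BDHSS} on $2$-designs unconditional.

In this article we remove the restrictions on the competing codes. We prove that
\begin{equation}\label{main}
\Q^{(h)}(2n)=n\,h\Big(\frac1{\sqrt n}\Big)+n\,h\Big(-\frac1{\sqrt n}\Big),
\end{equation}
with the cross-polytope as the only optimal code, for a class of potentials that includes all those listed above (Theorems \ref{thm-class} and \ref{thm-riesz}). One might expect \eqref{main} for every {\em absolutely monotone} potential (one with all derivatives non-negative), in analogy with the universal optimality of $C_{2n}$ for energy \cite{CK}. This is true if only $1$-designs compete (Corollary \ref{cor-1des}), but we show that it is false in general for every $n\ge3$ (Theorem \ref{thm-counter}).

For covering we prove, independently of \cite{Iv}, that
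\begin{equation}\label{cover}
s_{n+k}\le\frac{\sqrt k}{n}\qquad\text{for all } k\ge1,
\end{equation}
and we determine the cases of equality (Theorem \ref{thm-cover}). So $K=1$ in Tikhomirov's theorem, and the conjecture of B\"or\"oczky and Wintsche holds whenever $k$ divides $n$. Since $n^2/k\ge n+(2n-N)$, the bound \eqref{cover} is stronger than \eqref{Ivanov} for every $N<2n$. When $k<n$ does not divide $n$, we do not prove the conjecture, but \eqref{cover} is within a factor $3/\sqrt8<1.061$ of the conjectured value.

Section \ref{sec-prel} fixes the notation. Section \ref{sec-measure} contains our main tool, a probability measure that supplies an arbitrary code with the moment information that a design has by definition. In Section \ref{sec-upper} we derive the covering bound and a universal upper bound for the polarization of $1$-designs. Section \ref{sec-cross} proves \eqref{main}, and Section \ref{sec-counter} gives the counterexample.

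\section{Preliminaries}\label{sec-prel}

\subsection{Designs and the polar polyhedron}
Throughout, $k:=N-n\ge1$. With a code $C$ we associate
\[
S:=\sum_{i=1}^N u_iu_i^T,\qquad P_C:=\{x\in\R^n:\ x\cdot u_i\le1,\ i=1,\dots,N\}.
\]
The code is a {\em $1$-design} if $\sum_i u_i=0$, and a {\em $2$-design} if in addition $S=(N/n)I$. Every non-zero $x\in P_C$ gives $s_C\le1/|x|$. If $s_C>0$, then $P_C$ is a polytope and $\max_{P_C}|x|=1/s_C$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

Suppose that $C$ is the union of regular simplices inscribed in the unit spheres of $k$ mutually orthogonal subspaces of dimensions $d_1,\dots,d_k$, where $\sum_j d_j=n$. Then $P_C$ is a product of regular simplices of inradius $1$, so
\begin{equation}\label{simplices}
s_C^{-2}=d_1^2+\dots+d_k^2 .
\end{equation}
When $k$ divides $n$ and all $d_j=n/k$, we denote this code by $\Delta_{n,k}$. In particular, $\Delta_{n,n}=C_{2n}$.

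\subsection{Potentials and Hermite interpolation}
All potentials $h$ are assumed to be four times continuously differentiable on $[-1,1)$, with $h(1)=\lim_{t\to1^-}h(t)$. Conditions on the signs of derivatives refer to $(-1,1)$.

As in \cite{BDHSS}, we bound potentials from above by Hermite interpolants. Let $-1\le a<b<1$, and let $p$ be the polynomial of degree at most $2$ with $p(a)=h(a)$, $p'(a)=h'(a)$, and $p(b)=h(b)$. If $h'''\ge0$, then
\begin{equation}\label{Hermite}
h(t)-p(t)=\frac{h'''(\xi)}{6}(t-a)^2(t-b)\le0,\qquad t\in[-1,b],
\end{equation}
for some $\xi=\xi(t)\in(-1,1)$. If $h'''>0$, equality holds only at $a$ and $b$. The coefficient of $t^2$ in $p$ is a value of $h''/2$ in $(a,b)$.

\subsection{The potential of the cross-polytope}
Put $\varphi(t^2):=h(t)+h(-t)$ and $D(t):=h'(t)-h'(-t)$. For $0<t<1$,
\[
\varphi'(t^2)=\frac{D(t)}{2t}=\frac12\int_0^1\big(h''(\xi t)+h''(-\xi t)\big)\,d\xi .
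\]
Hence $\varphi$ is strictly increasing if $h''>0$, and convex if $h^{(4)}\ge0$. In the latter case, Jensen's inequality applied to $U_h(x,C_{2n})=\sum_j\varphi(x_j^2)$ gives the known formula (see \cite[Example 6.5]{BDHSS} and \cite{Bo2})
\begin{equation}\label{crossvalue}
\Q_h(C_{2n})=n\,\varphi(1/n)=n\,h(1/\sqrt n)+n\,h(-1/\sqrt n).
\end{equation}

\section{A probability measure associated with a code}\label{sec-measure}

Ball and Prodromou \cite{BP} proved that every central section of the cube $[-1,1]^N$ supports a probability measure whose second moment matrix dominates the identity on that section. The next lemma is an analog for sections by affine subspaces. It prescribes the second moments exactly and confines the measure to an ellipsoid. Equation \eqref{H0} is a variant of the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}.

\begin{lemma}\label{lem-key}
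Let $u_1,\dots,u_N\in\R^n$, $N>n$, be such that any $n$ of them are linearly independent, and let $0<a<1$. Suppose that a positive definite matrix $H_0$ satisfies
\begin{equation}\label{H0}
H_0^{-1}=\sum_{i=1}^N\Big(1+\frac{a^2}{u_i^TH_0u_i}\Big)u_iu_i^T .
\end{equation}
Then there is a probability measure with mean $0$ and covariance matrix $H_0$ supported on
\[
K_0:=\Big\{x\in\R^n:\ |a+x\cdot u_i|\le1\text{ for all }i,\quad \sum_{i=1}^N(a+x\cdot u_i)^2=n\Big\}.
\]
\end{lemma}

\begin{proof}
For $x\in\R^n$ and $H\succeq0$ write $z_i:=a+x\cdot u_i$ and $\tau_i:=u_i^THu_i$. Let $\mathcal F$ be the set of pairs $(x,H)$ such that
\begin{itemize}
\item[(F1)] $|z_i|\le1$ for all $i$;
\item[(F2)] $\sum_i(z_i^2+\tau_i)=n$;
\item[(F3)] $\sum_{i:\,\tau_i>0}(1+z_i^2/\tau_i)\,Hu_iu_i^TH\preceq H$.
\end{itemize}
The set $\mathcal F$ is bounded by (F2). It is closed, because the summands in (F3) are positive semidefinite, so those with $\tau_i\to0$ may be dropped before passing to a limit. Multiplying \eqref{H0} by $H_0$ and taking the trace, we see that $(0,H_0)\in\mathcal F$. Also, $(x,0)\in\mathcal F$ if and only if $x\in K_0$.

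Fix a symmetric matrix $B$, a vector $v$, and $\eta>0$, and let $(x,H)$ maximize
\[
\Psi(x,H):=\tr(BH)+x^TBx+v\cdot x+\eta|x|^2
\]
over $\mathcal F$. We claim that $H=0$. Granting this, $K_0$ is non-empty, and comparing with $(0,H_0)$ and letting $\eta\to0$ gives
\[
\max_{x\in K_0}\,(x^TBx+v\cdot x)\ge\tr(BH_0)\qquad\text{for all }B,\ v .
\]
By the separation theorem, $(0,H_0)$ lies in the convex hull of the compact set $\{(x,xx^T):x\in K_0\}$, which is the assertion of the lemma.

To prove the claim, suppose that $H$ has rank $m\ge1$. We shall find a curve in $\mathcal F$ through $(x,H)$ along which $\Psi$ has positive second derivative.

{\em Step 1: normalization.} Write $H=VV^T$, where $V$ is an $n\times m$ matrix of rank $m$. Put $p_i:=V^Tu_i$, so that $\tau_i=|p_i|^2$, and let $J:=\{i:\tau_i>0\}$. In the rest of the proof all sums are over $J$. For $i\in J$ let
\[
\Pi_i:=p_ip_i^T/\tau_i,\qquad \sigma_i:=z_i^2+\tau_i .
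\]
Condition (F3) says that $\sum\sigma_i\Pi_i\preceq I_m$. The vectors $u_i$ with $i\notin J$ lie in a subspace of dimension $n-m<n$, so there are at most $n-m$ of them. By (F1) and (F2), $\sum\sigma_i\ge m$. Comparing traces, we obtain
\begin{equation}\label{iso}
\sum\sigma_i\Pi_i=I_m .
\end{equation}

{\em Step 2: a curve in $\mathcal F$.} On symmetric $m\times m$ matrices, with the trace inner product, consider the self-adjoint operator
\[
T(X):=\sum z_i^2\tr(X\Pi_i)\,\Pi_i .
\]
The $p_i$ span $\R^m$. Hence, by \eqref{iso}, for $X\ne0$ we have
\[
\tr\big(X\,T(X)\big)\le\sum z_i^2\tr(X^2\Pi_i)=\tr X^2-\sum|Xp_i|^2<\tr X^2 .
\]
So ${\rm Id}-T$ is invertible. Let $B':=({\rm Id}-T)^{-1}(V^TBV)$, let $e\in\R^m$ be a unit eigenvector of $B'$ for its largest eigenvalue, and put $\alpha_i:=p_i\cdot e$. Consider the equation
\begin{equation}\label{curve}
X^{-1}=\sum\Big(1+\frac{(z_i+\varepsilon\alpha_i)^2}{p_i^TXp_i}\Big)p_ip_i^T .
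\end{equation}
By \eqref{iso} it holds for $\varepsilon=0$, $X=I_m$. At that point the derivative in $X$ of the right side minus the left side is ${\rm Id}-T$. The implicit function theorem therefore gives, for small $|\varepsilon|$, a smooth positive definite solution
\[
X(\varepsilon)=I_m+\varepsilon X_1+\varepsilon^2X_2+O(\varepsilon^3).
\]

Set $x(\varepsilon):=x+\varepsilon Ve$ and $H(\varepsilon):=VX(\varepsilon)V^T$. For $i\notin J$ the quantities $z_i$ and $\tau_i$ do not change. For $i\in J$ they become $z_i(\varepsilon)=z_i+\varepsilon\alpha_i$ and $\tau_i(\varepsilon)=p_i^TX(\varepsilon)p_i$. Equation \eqref{curve} gives (F3) with equality. It also says that the positive semidefinite matrices
\[
\big(1+z_i(\varepsilon)^2/\tau_i(\varepsilon)\big)X^{1/2}p_ip_i^TX^{1/2},\qquad i\in J,
\]
add up to $I_m$. They have rank one, so their traces $z_i(\varepsilon)^2+\tau_i(\varepsilon)$ are at most $1$, and these traces add up to $m$. This gives (F1) and (F2). Thus $(x(\varepsilon),H(\varepsilon))\in\mathcal F$.

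{\em Step 3: the second variation.} Let $\beta_i:=z_i\tr(X_1\Pi_i)-\alpha_i$. The terms of orders $\varepsilon$ and $\varepsilon^2$ in \eqref{curve} give
\begin{equation}\label{orders}
X_1=\sum z_i(\beta_i-\alpha_i)\Pi_i,\qquad X_1^2-X_2=\sum\beta_i^2\Pi_i-T(X_2).
\end{equation}
Since $T(ee^T)=\sum(z_i^2\alpha_i^2/\tau_i)\Pi_i$, it follows that
\begin{equation}\label{Y}
({\rm Id}-T)(X_2+ee^T)=ee^T-Y,\qquad Y:=\sum\Big(\beta_i^2+\frac{z_i^2\alpha_i^2}{\tau_i}\Big)\Pi_i-X_1^2 .
\end{equation}

We show that $Y\succeq0$ and $\tr Y=1$. Put $\gamma_i:=z_i(\beta_i-\alpha_i)/\sigma_i$, so that $X_1=\sum\sigma_i\gamma_i\Pi_i$. By \eqref{iso},
\[
0\preceq\sum\sigma_i(X_1-\gamma_iI_m)\Pi_i(X_1-\gamma_iI_m)=\sum\sigma_i\gamma_i^2\Pi_i-X_1^2,
\]
and by the Cauchy--Schwarz inequality,
\[
\sigma_i\gamma_i^2=\frac{(z_i\beta_i-z_i\alpha_i)^2}{z_i^2+\tau_i}\le\beta_i^2+\frac{z_i^2\alpha_i^2}{\tau_i}.
\]
Hence $Y\succeq0$. Next, \eqref{orders} gives $\tr X_1^2=\sum(\beta_i-\alpha_i)\,z_i\tr(X_1\Pi_i)=\sum(\beta_i^2-\alpha_i^2)$. Therefore
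\[
\tr Y=\sum\alpha_i^2\Big(1+\frac{z_i^2}{\tau_i}\Big)=e^T\Big(\sum\sigma_i\Pi_i\Big)e=1 .
\]

By \eqref{Y} and the self-adjointness of $T$, the coefficient of $\varepsilon^2$ in $\Psi(x(\varepsilon),H(\varepsilon))$ is
\[
\tr\big(V^TBV(X_2+ee^T)\big)+\eta|Ve|^2=e^TB'e-\tr(B'Y)+\eta|Ve|^2 .
\]
Since $Y\succeq0$ and $\tr Y=1$, the number $\tr(B'Y)$ is at most the largest eigenvalue $e^TB'e$ of $B'$. So the coefficient is positive, contradicting the maximality of $(x,H)$.
\end{proof}

We now return to codes. For $x\in\R^n$ put
\[
y=y(x):=\frac2N\sum_{i=1}^N x\cdot u_i,\qquad w=w(x):=\frac{\sqrt k}{n}\,|x|,
\]
and define
\begin{equation}\label{KC}
K_C:=\Big\{x\in P_C:\ x\cdot Sx=\frac{nN}{k}(1-y)\Big\}.
\end{equation}
If $C$ spans $\R^n$, then $K_C$ is a compact subset of an ellipsoid. It does not contain $0$, so $y<1$ on $K_C$.

\begin{theorem}\label{thm-measure}
Let $C\subset\Sp$ be a code of $N=n+k$ points that spans $\R^n$. Then there is a probability measure $\mu$ on $K_C$ such that
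\begin{equation}\label{moments}
\int x\,d\mu=0,\qquad\int|Sx|^2\,d\mu\le\frac{N^2}{k}.
\end{equation}
Moreover, either the inequality is strict or the support of $\mu$ spans $\R^n$.
\end{theorem}

\begin{proof}
Let $a:=n/N$, and assume first that any $n$ points of $C$ are linearly independent. Following the scaling argument of \cite{Bar}, consider
\[
f(\xi):=\log\det\sum_i(1+\xi_i)u_iu_i^T-a^2\sum_i\log\xi_i,\qquad\xi\in(0,\infty)^N .
\]
By the Cauchy--Binet formula and the arithmetic-geometric mean inequality, the determinant is at least a positive constant times $\prod_i(1+\xi_i)^a$. The function $a\log(1+t)-a^2\log t$ tends to $+\infty$ at both ends of $(0,\infty)$, so $f$ attains its minimum. At a minimum point put
\[
\omega_i:=1+\xi_i,\qquad H_0:=\Big(\sum_i\omega_iu_iu_i^T\Big)^{-1},\qquad\tau_i:=u_i^TH_0u_i .
\]
The equation $\nabla f=0$ reads $\tau_i=a^2/\xi_i$. Hence \eqref{H0} holds, and $\sum_i(\tau_i+a^2)=n$. Expanding the positive semidefinite matrix
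\[
\sum_i\omega_i^{-1}(u_i-\omega_iSH_0u_i)(u_i-\omega_iSH_0u_i)^T,
\]
we find that $SH_0S\preceq\sum_i\omega_i^{-1}u_iu_i^T$. Since $|u_i|=1$, Jensen's inequality gives
\begin{equation}\label{Jensen}
\frac1N\sum_i\tau_i=a(1-a),\qquad\tr(SH_0S)\le\sum_i\frac{\tau_i}{\tau_i+a^2}\le N(1-a)=k .
\end{equation}
Let $\mu$ be the image of the measure from Lemma \ref{lem-key} under $x\mapsto(N/k)x$. In the new variable the numbers $z_i$ are $(n+k\,x\cdot u_i)/N$. The conditions $z_i\le1$ and $\sum_i z_i^2=n$ become exactly those in \eqref{KC}, and \eqref{moments} follows from \eqref{Jensen}.

An arbitrary spanning code is a limit of codes in general position. The corresponding measures have uniformly bounded supports, since $|z_i|\le1$. A weak limit point $\mu$ is supported on $K_C$ and has mean $0$. Its covariance is $(N/k)^2H_0$, where $H_0$ is a limit of the corresponding matrices and still satisfies \eqref{Jensen}. If equality holds in \eqref{moments}, then strict concavity in \eqref{Jensen} forces $\tau_i=a(1-a)>0$ for all $i$. The identity $H_0\sum_i(1+a^2/\tau_i)u_iu_i^T=I$ then passes to the limit. So $H_0$ is invertible, and the support of $\mu$ spans $\R^n$.
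\end{proof}

We shall use the theorem in the following form.

\begin{corollary}\label{cor-point}
Suppose that $C$ spans $\R^n$ and is not a $2$-design. Then for every $\lambda\ge2$ there is a point $x\in K_C$ such that
\begin{equation}\label{point}
(1-y)^2\le w^2(1-\lambda y)\qquad\text{and}\qquad(w,y)\ne(1,0).
\end{equation}
If $y\ge0$ at such a point, then $w>1$.
\end{corollary}

\begin{proof}
Let $f(x):=|Sx|^2-(N^2/k)(1-\lambda y)$ and $Z:=\{x\in K_C:f(x)\le0\}$. By \eqref{moments}, $\int f\,d\mu\le0$, so $Z$ is non-empty. For $x\in Z$,
\[
\Big(\frac{nN}{k}\Big)^2(1-y)^2=(x\cdot Sx)^2\le|x|^2|Sx|^2\le\Big(\frac{nN}{k}\Big)^2w^2(1-\lambda y),
\]
which is the inequality in \eqref{point}.

Suppose that $(w,y)=(1,0)$ everywhere on $Z$. Then both inequalities above are equalities, so $f(x)=0$ and $Sx=(N/n)x$ on $Z$. Thus $f\ge0$ on $K_C$, the measure $\mu$ is supported on $Z$, and equality holds in \eqref{moments}. By Theorem \ref{thm-measure}, $Z$ spans $\R^n$. Hence $S=(N/n)I$ and $y\equiv0$, so $C$ is a $2$-design, contrary to assumption.

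Finally, if $y\ge0$, then \eqref{point} gives $w^2(1-2y)\ge(1-y)^2>0$. So $w^2\ge1+y^2/(1-2y)$, and $(w,y)\ne(1,0)$ implies $w>1$.
\end{proof}

\section{Universal upper bounds for covering and polarization}\label{sec-upper}

\begin{theorem}\label{thm-cover}
Every code $C\subset\Sp$ of $n+k$ points satisfies
\[
s_C\le\frac{\sqrt k}{n}.
\]
Equality holds if and only if $k$ divides $n$ and $C$ is isometric to $\Delta_{n,k}$.
\end{theorem}

\begin{proof}
By \eqref{simplices}, $\Delta_{n,k}$ gives equality. For the rest we may assume that $s_C>0$, so that $C$ spans $\R^n$ and $P_C$ is a polytope.

Suppose that $C$ is not a $2$-design, and apply Corollary \ref{cor-point} with $\lambda=2$. As in the last step of its proof, $w^2\ge1+y^2/(1-2y)$, whatever the sign of $y$. So $w>1$ and $s_C\le1/|x|<\sqrt k/n$.

Now let $C$ be a $2$-design, and put $\ell_i(x):=1-x\cdot u_i$. Then
\[
\sum_i\ell_i(x)=N,\qquad\sum_i\ell_i(x)^2=N+\frac Nn|x|^2 .
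\]
At a vertex $x$ of $P_C$ at most $k$ of the $\ell_i$ are non-zero. Hence $\sum_i\ell_i(x)^2\ge N^2/k$, that is, $|x|^2\ge n^2/k$. This proves the bound. If $s_C=\sqrt k/n$, then at every vertex exactly $n$ of the $\ell_i$ vanish and the remaining ones equal $N/k$.

We identify $C$ from this property by an argument like the one for simple $0/1$-polytopes in \cite{KW}. Fix a vertex, and let $A$ be the set of the $n$ indices with $\ell_i=0$ there. The vectors $u_i$, $i\in A$, form a basis. For $i\in A$, follow the edge along which $\ell_i$ increases and the other $\ell_l$, $l\in A$, stay zero. At its other end $\ell_i=N/k$, and $\ell_j=0$ for exactly one index $j=j(i)\notin A$. For $j\notin A$ let $A_j:=\{i\in A:j(i)=j\}$. Then
\[
\ell_j+\sum_{i\in A_j}\ell_i\equiv\frac Nk,
\]
because this holds at the chosen vertex and at its $n$ neighbors. The constant and linear terms give $|A_j|=n/k=:d$ and $u_j+\sum_{i\in A_j}u_i=0$.

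Thus $C$ splits into $k$ blocks of $d+1$ vectors with zero sum, and $\R^n$ is the direct sum of their spans $E_j$. Write $S=\sum_j S_j$ accordingly, so that $S_j$ has range $E_j$. For $x\in E_j$, the identity $\sum_lS_lx=(N/n)x$ gives $S_jx=(N/n)x$ and $S_lx=0$ for $l\ne j$. So the $E_j$ are mutually orthogonal. The Gram matrix of each block is $N/n$ times the orthogonal projection onto $(1,\dots,1)^\perp$, so each block is a regular simplex.
\end{proof}

\begin{remark}
Let $k\le n$ and let $f$ be the fractional part of $n/k$. For the code conjectured to be optimal in \cite{BW}, the sum in \eqref{simplices} equals $n^2/k+kf(1-f)$. Since $n/k\ge1+f$ and $8f(1-f)\le(1+f)^2$, this is at most $9n^2/(8k)$. Consequently,
\[
\frac{\sqrt8}{3}\cdot\frac{\sqrt k}{n}\le s_{n+k}\le\frac{\sqrt k}{n},\qquad1\le k\le n .
\]
\end{remark}

The upper bound in \cite[Theorem 4.6]{BDHSS} involves the best covering radius of the designs considered, which is usually unknown. The next bound has the form that theorem takes for $2$-designs. However, its nodes are explicit, and it requires only strength $1$.

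\begin{theorem}\label{thm-1des}
Let $C\subset\Sp$ be a $1$-design of $N=n+k$ points, where $k<n^2$. If $h''\ge0$ and $h'''\ge0$, then
\begin{equation}\label{PUUB}
\Q_h(C)\le n\,h\Big(\frac{\sqrt k}{n}\Big)+k\,h\Big(-\frac1{\sqrt k}\Big).
\end{equation}
If $h''>0$ and $h'''>0$, equality is possible only when $k$ divides $n$ and $C$ is isometric to $\Delta_{n,k}$.
\end{theorem}

\begin{proof}
Let $a:=-1/\sqrt k$ and $b:=\sqrt k/n$, so that $nb+ka=0$ and $nb^2+ka^2=N/n$. If $C$ does not span $\R^n$, a unit vector orthogonal to $C$ has potential $Nh(0)$. This is at most the right side of \eqref{PUUB} by convexity, and strictly smaller if $h''>0$.

Assume that $C$ spans $\R^n$. Let $p(t)=p_0+p_1t+p_2t^2$ be the interpolant from \eqref{Hermite}; note that $p_2\ge0$. If $\widetilde x\in\Sp$ satisfies $\widetilde x\cdot u_i\le b$ for all $i$ and $\widetilde x\cdot S\widetilde x\le N/n$, then
\begin{equation}\label{chain}
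U_h(\widetilde x,C)\le U_p(\widetilde x,C)=Np_0+p_2\,\widetilde x\cdot S\widetilde x\le Np_0+p_2\frac Nn=nh(b)+kh(a).
\end{equation}

If $C$ is not a $2$-design, take $x$ from Corollary \ref{cor-point} and put $\widetilde x:=x/|x|$. Here $y=0$, so $w>1$. Hence $\widetilde x\cdot u_i<b$ and $\widetilde x\cdot S\widetilde x=N/(nw^2)<N/n$. Thus \eqref{chain} applies, and it is strict if $h''>0$.

If $C$ is a $2$-design, take $\widetilde x$ with $\max_i\widetilde x\cdot u_i=s_C$. By Theorem \ref{thm-cover}, \eqref{chain} applies. When $h'''>0$, equality forces every $\widetilde x\cdot u_i$ to be $a$ or $b$. These numbers add up to $0$, so $s_C=b$, and Theorem \ref{thm-cover} identifies $C$.
\end{proof}

Combining the case $k=n$ with \eqref{crossvalue}, we obtain the following.

\begin{corollary}\label{cor-1des}
If $h''$, $h'''$, and $h^{(4)}$ are non-negative, then the cross-polytope maximizes $\Q_h$ among all $1$-designs of $2n$ points on $\Sp$. It is the only maximizer, up to isometry, if $h''>0$ and $h'''>0$.
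\end{corollary}

\section{Max-min polarization optimality of the cross-polytope}\label{sec-cross}

In this section $N=2n$ and $c:=1/\sqrt n$. We consider the conditions
\begin{itemize}
\item[(A1)] $h'>0$, $h''>0$, $h'''>0$, and $h^{(4)}\ge0$;
\item[(A2)] $r(t)/t^2$ is non-increasing on $(0,1)$, where
\[
r(t):=\frac{h'(t)-h'(-t)}{h'(t)+h'(-t)}.
\]
\end{itemize}
Under (A1) we have $0<r<1$ on $(0,1)$.

\begin{theorem}\label{thm-class}
If $h$ satisfies {\rm(A1)} and {\rm(A2)}, then every code $C\subset\Sp$ of $2n$ points satisfies
\begin{equation}\label{crossbound}
\Q_h(C)\le n\,h\Big(\frac1{\sqrt n}\Big)+n\,h\Big(-\frac1{\sqrt n}\Big),
\end{equation}
with equality if and only if $C$ is a cross-polytope.
\end{theorem}

The idea is to choose $\lambda$ in Corollary \ref{cor-point} so that the effect of a non-zero centroid is cancelled, to first order, by the effect of rescaling $x$ to the unit sphere.

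\begin{lemma}\label{lem-est}
Let $h$ satisfy {\rm(A1)}, let $C$ be a spanning code of $2n$ points, and let $x\in K_C$ satisfy \eqref{point} with $\lambda=1+1/r(c)$. Put $\theta:=1/|x|=c/w$. Then $\theta<1$. If moreover
\begin{equation}\label{crossing}
(\theta-c)\Big(\frac{r(\theta)}{\theta^2}-\frac{r(c)}{c^2}\Big)\le0,
\end{equation}
then $U_h(\theta x,C)<n\varphi(c^2)$.
\end{lemma}

\begin{proof}
By the last assertion of Corollary \ref{cor-point}, one of the following holds:
\[
\text{(a) }y\le0,\ \theta\le c;\qquad\text{(b) }y>0,\ \theta<c;\qquad\text{(c) }y<0,\ \theta>c .
\]
The unit vector $\widetilde x:=\theta x$ satisfies
\begin{equation}\label{second}
2n\theta^2(1-y)=\widetilde x\cdot S\widetilde x\le2n,
\end{equation}
so $\theta<1$ in all three cases.

The numbers $t_i:=x\cdot u_i$ satisfy $t_i\le1$, $\sum_i(t_i+1)=n(2+y)$, and, by \eqref{KC}, $\sum_i(t_i+1)^2=4n$. Formula \eqref{Hermite} with $a=-\theta$ and $b=\theta$ gives
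\[
h(\theta t_i)\le h(-\theta)+\theta h'(-\theta)(t_i+1)+\frac{h(\theta)-h(-\theta)-2\theta h'(-\theta)}{4}(t_i+1)^2 .
\]
Summing over $i$, we get
\begin{equation}\label{Fbound}
\frac1nU_h(\widetilde x,C)\le\varphi(\theta^2)+\theta y\,h'(-\theta).
\end{equation}
In case (a) the right side is less than $\varphi(c^2)$, because $(\theta,y)\ne(c,0)$.

In cases (b) and (c) we use the convexity of $\varphi$ and the definition of $r$ in the form
\[
\varphi(\theta^2)-\varphi(c^2)\le\frac{\theta D(\theta)}2(1-w^2),\qquad h'(-\theta)=\frac{D(\theta)}2\Big(\frac1{r(\theta)}-1\Big).
\]
In both cases \eqref{crossing} gives $y/r(\theta)\le w^2y/r(c)$. With our choice of $\lambda$, the inequality in \eqref{point} reads
\begin{equation}\label{constraint}
\frac{w^2y}{r(c)}\le w^2(1-y)-(1-y)^2 .
\end{equation}
Substituting into \eqref{Fbound}, we obtain
\begin{align*}
\frac1nU_h(\widetilde x,C)-\varphi(c^2)&\le\frac{\theta D(\theta)}2\Big[1-w^2-y+w^2(1-y)-(1-y)^2\Big]\\
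&=\frac{\theta D(\theta)}2\,y\,(1-y-w^2).
\end{align*}
This is negative in case (b), where $y>0$ and $w>1$, and in case (c), where $y<0$ and $w<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
The right side of \eqref{crossbound} is $n\varphi(c^2)$, and the cross-polytope attains it by \eqref{crossvalue}. If $C$ does not span $\R^n$, then $\Q_h(C)\le n\varphi(0)<n\varphi(c^2)$. If $C$ is a $2$-design, Corollary \ref{cor-1des} applies. These cases use only (A1). In the remaining case, Corollary \ref{cor-point} provides a point $x$ as in Lemma \ref{lem-est}, and \eqref{crossing} follows from (A2). Hence the inequality \eqref{crossbound} is strict.
\end{proof}

\begin{theorem}\label{thm-riesz}
Let $h=h_s$ with $s>-2$, or $h(t)=e^{\sigma t}$ with $\sigma>0$. Then \eqref{main} holds for every $n\ge2$, and the cross-polytope is the only optimal code up to isometry.
\end{theorem}

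\begin{proof}
All these potentials satisfy (A1). For the Gauss potential, $r(t)=\tanh\sigma t$ is concave on $[0,1)$. Since $r(0)=0$, the function $r(t)/t$ is non-increasing, and (A2) follows.

For $h_s$, multiplying by a positive constant and adding a constant, we may assume that $h(0)=0$ and
\[
h'(t)=(1-t)^{-\alpha},\qquad\alpha:=1+s/2>0 .
\]
Then $r(t)=\tanh(\alpha\artanh t)$ and $r''=2\alpha(1-r^2)(t-\alpha r)/(1-t^2)^2$. If $s\ge0$, then $\alpha\ge1$ and $r(t)\ge t$. So $r$ is again concave, and Theorem \ref{thm-class} applies.

It remains to treat $0<\alpha<1$, where (A2) can fail near $t=1$. As in the proof of Theorem \ref{thm-class}, we may assume that $C$ spans $\R^n$ and is not a $2$-design. Let $x$ and $\theta$ be as in Lemma \ref{lem-est}. We must show that $\Q_h(C)<n\varphi(c^2)$.

{\em Case 1: $\theta^2\le3/4$.} The function $g(t):=t^{-2}\artanh t=t^{-1}+t/3+t^3/5+\cdots$ is convex on $(0,1)$. Also,
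\[
g(1/\sqrt2)=2\log(1+\sqrt2)>\tfrac43\log(2+\sqrt3)=g(\sqrt3/2),
\]
because $7+5\sqrt2>7+4\sqrt3$. So $g$ decreases on $(0,1/\sqrt2]$ and is at most $g(1/\sqrt2)$ on $[1/\sqrt2,\sqrt3/2]$. As $c\le1/\sqrt2$, we get $(\theta-c)(g(\theta)-g(c))\le0$. Since $\tanh$ is concave, $r(t)/\artanh t$ is positive and decreasing. These two facts give \eqref{crossing}, and Lemma \ref{lem-est} applies.

{\em Case 2: $\theta^2>3/4$.} Here $\theta>c$, so $y<0$. We first show that $\alpha<1/3$. Write $r_0:=r(c)$. The inequality \eqref{constraint} can be rearranged as
\[
\frac{r_0}{w^2}\le\frac{1+r_0}{1-y}-\frac1{(1-y)^2}\le\frac{(1+r_0)^2}{4},\qquad\text{so}\qquad\theta^2\le c^2\,\frac{(1+r_0)^2}{4r_0}.
\]
The last expression decreases in $r_0\in(0,1)$. Suppose that $\alpha\ge1/3$. For $n\ge3$, concavity of $\tanh$ gives $r_0\ge\alpha c\ge c/3$, and so $\theta^2\le\frac34c(1+c/3)^2<\frac34$. For $n=2$ we have $(1+r_0)/(1-r_0)=(1+\sqrt2)^{2\alpha}>\sqrt3$. Then $r_0>2-\sqrt3$, and again $\theta^2<\frac34$. Both conclusions contradict the assumption of this case, so $\alpha<1/3$.

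By the equality in \eqref{second}, $\widetilde x\cdot S\widetilde x>3n/2$. Since $\tr S=2n$, there is a unit vector $x'$ orthogonal to $\widetilde x$ with $x'\cdot Sx'<n/(2n-2)$. The function $\varphi$ is convex, $\varphi(0)=0$, and
\[
\varphi(1)=\frac{2(1-2^{-\alpha})}{1-\alpha}\le3\alpha\log2 .
\]
Averaging the potentials at $x'$ and $-x'$, we obtain
\[
\Q_h(C)\le\frac12\sum_i\varphi\big((x'\cdot u_i)^2\big)\le\frac{\varphi(1)}2\,x'\cdot Sx'<0.52\,\alpha\,\frac n{n-1}.
\]
On the other hand, the Taylor series of $h$ gives $\varphi(t^2)\ge\alpha t^2+\alpha t^4/6$, so $n\varphi(c^2)\ge\alpha(1+1/(6n))$. Since $0.52\,n/(n-1)<1+1/(6n)$ for all $n\ge2$, the proof is complete.
\end{proof}

\section{The cross-polytope is not universally optimal}\label{sec-counter}

We finally show that (A2) cannot be dropped from Theorem \ref{thm-class}, and that the assumption on the centroid cannot be dropped from Corollary \ref{cor-1des}.

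\begin{theorem}\label{thm-counter}
For every $n\ge3$ there are a code $C^*\subset\Sp$ of $2n$ distinct points and a potential $h$, with all derivatives positive on $[-1,1]$, such that $\Q_h(C^*)>\Q_h(C_{2n})$. Consequently, no code of $2n$ points on $\Sp$ maximizes $\Q_h$ for all absolutely monotone potentials.
\end{theorem}

\begin{proof}
Let $C^*$ consist of the six points
\[
\Big(\pm\frac{\sqrt5}3,\,0,\,\frac23\Big),\qquad\Big(0,\,\pm\frac{\sqrt{15}}4,\,\frac14\Big),\qquad\Big(\pm\frac7{25},\,0,\,-\frac{24}{25}\Big)
\]
in the span of $e_1,e_2,e_3$, together with $\pm e_4,\dots,\pm e_n$. The sum of its points is $-\beta e_3$, where $\beta=13/150$.

We first show that $C^*$ covers the hemisphere $x_3\ge0$ better than the cross-polytope does. If $x\in P_{C^*}$ and $x_3\ge0$, then
\[
|x_1|\le\frac{3-2x_3}{\sqrt5},\qquad|x_2|\le\frac{4-x_3}{\sqrt{15}},\qquad0\le x_3\le\frac32,\qquad|x_j|\le1\quad(j\ge4).
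\]
The convex function $(3-2t)^2/5+(4-t)^2/15+t^2$ equals $43/15$ at $t=0$ and $8/3$ at $t=3/2$. Both values are less than $3$, so $|x|^2<n$. It follows that $\max_{u\in C^*}x\cdot u>c=1/\sqrt n$ for every $x\in\Sp$ with $x_3\ge0$. By compactness, there is $\delta>0$ such that
\[
\max_{u\in C^*}x\cdot u\ge c+2\delta\qquad\text{for all }x\in\Sp\text{ with }x_3\ge-\delta .
\]

Let $h(t):=1+t+e^{M(t-c-\delta)}$, where $M>0$. For $x\in\Sp$ we have
\[
U_h(x,C^*)\ge\begin{cases}2n-\beta+e^{M\delta},&x_3\ge-\delta,\\ 2n+\beta\delta,&x_3<-\delta.\end{cases}
\]
By \eqref{crossvalue}, $\Q_h(C_{2n})\le2n+2ne^{-M\delta}$. Hence $\Q_h(C^*)>\Q_h(C_{2n})$ for all large $M$.

A code optimal for all absolutely monotone potentials would be optimal for $e^t$, and hence a cross-polytope by Theorem \ref{thm-riesz}. This proves the last assertion.
\end{proof}

\end{document}
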